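\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\title[The Dixmier-Moeglin equivalence: a short proof]{A short proof of the Dixmier-Moeglin equivalence for cocommutative Hopf algebras of finite Gelfand-Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a noetherian cocommutative Hopf algebra of finite Gelfand-Kirillov dimension over an algebraically closed field of characteristic zero. Bell and Leung proved that the primitive, the rational and the locally closed prime ideals of $H$ coincide. They deduced this from the case of enveloping algebras by means of two theorems of Lorenz on algebraic group actions and a theorem of Letzter on finite extensions. We give an elementary deduction that uses none of these three theorems. The main idea is to apply the enveloping algebra case to a semidirect product of the Lie algebra of primitive elements of $H$ with a Lie algebra of derivations.
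\end{abstract}

\maketitle

\section{Introduction}

A primitive ideal of an algebra is the annihilator of a simple module. For enveloping algebras, Dixmier \cite{Dix} and Moeglin \cite{Moe} found two ways of recognizing these ideals without constructing any modules, one field-theoretic and one topological.

Throughout, $k$ is an algebraically closed field of characteristic zero, algebras are $k$-algebras, and noetherian means left and right noetherian. For a semiprime noetherian algebra $A$, we write $\Fract(A)$ for its Goldie ring of fractions and $\cC(A)$ for the centre of $\Fract(A)$.

\begin{defn}\label{defn: DM}
A noetherian algebra $A$ satisfies the \emph{Dixmier-Moeglin equivalence} if the following three conditions on a prime ideal $P$ of $A$ are equivalent:
\begin{enumerate}
\item[$(A)$] $P$ is primitive;
\item[$(B)$] $P$ is \emph{rational}: the field $\cC(A/P)$ is algebraic over $k$, that is, equal to $k$;
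\item[$(C)$] $P$ is \emph{locally closed}: some element of $A\setminus P$ lies in every prime ideal properly containing $P$.
\end{enumerate}
\end{defn}

For the following theorem over a general field of characteristic zero, see Irving and Small \cite{IS} and Rentschler \cite[1.9]{Ren}.

\begin{thm}[Dixmier, Moeglin]\label{thm: DM}
The enveloping algebra of a finite-dimensional Lie algebra over $k$ satisfies the Dixmier-Moeglin equivalence.
\end{thm}

Work of Zalesski\u\i\ \cite{Zal} yields the same conclusion for group algebras of finitely generated nilpotent groups, whereas Lorenz \cite{Lor1} found a polycyclic group for which it fails. Bell and Leung \cite[Theorem 1.4]{BL} brought the two positive results together under a growth hypothesis. We refer to \cite{KL} for Gelfand-Kirillov dimension and to \cite{Mon} for Hopf algebras.

\begin{thm}[Bell, Leung]\label{thm: main}
Every noetherian cocommutative Hopf algebra over $k$ of finite Gelfand-Kirillov dimension satisfies the Dixmier-Moeglin equivalence.
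\end{thm}

Our purpose is to give a simpler proof of this theorem. The only earlier proof we know is the original one; the later papers \cite{Bell, BBS} quote the result from \cite{BL}. That proof writes the Hopf algebra as a smash product $U(\cL)\# k[G]$ and, like ours, takes Theorem \ref{thm: DM} as known. The substantial step is to obtain a $G$-equivariant form of $(B)\implies(C)$ for $U(\cL)$. For this Bell and Leung pass to the Zariski closure $\Gamma$ of the image of $G$ in $\Aut(\cL)$ and invoke main theorems of two papers of Lorenz, which extend work of Moeglin and Rentschler \cite{MoR} and of Vonessen \cite{Von}. The first \cite[Theorem 1]{Lor2} expresses a $\Gamma$-rational ideal as the intersection of the orbit of a rational ideal. The second \cite[Theorem 1]{Lor3} carries local closedness from the rational ideal to this intersection. Letzter's theorem on finite extensions \cite{Let} is also used, to make $G$ nilpotent.

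We obtain the equivariant statement directly. There is a finite-dimensional Lie algebra $\cL\rtimes\cD$ that acts on $U(\cL)$ in such a way that the submodules are precisely the $G$-stable ideals, provided that $\Gamma$ is connected. We show that
$$Q\longmapsto \Ann_{U(\cL\rtimes\cD)}\big(U(\cL)/Q\big)$$
sends $G$-stable primes to primes, preserves strict inclusions, and produces a rational ideal whenever $\cC(U(\cL)/Q)^G=k$. One application of Theorem \ref{thm: DM} to $\cL\rtimes\cD$ then replaces both theorems of Lorenz. The argument, given in Lemma \ref{lem: faithful} and Proposition \ref{prop: equivariant}, needs only Goldie's theorem and the fact that a connected algebraic group has the same invariant subspaces as its Lie algebra. It is specific to enveloping algebras, so we do not recover the auxiliary result \cite[Corollary 3.4]{BL} on more general smash products.

The rest of the proof follows the plan of \cite{BL}. Section \ref{sec: structure} collects the standard facts that reduce the theorem to $(B)\implies(C)$, and Section \ref{sec: BC} proves this implication. There a short direct argument takes the place of Letzter's theorem, and the nilpotent group is handled by a variant of the minimal length argument of \cite[Proposition 3.3]{BL}. No result of \cite{BL} is assumed.

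\section{Cocommutative Hopf algebras of finite Gelfand-Kirillov dimension}\label{sec: structure}

This section describes the algebras in Theorem \ref{thm: main} and disposes of two of the three implications. Its contents are well known; compare \cite[\S 2]{BL}.

If a group $G$ acts on an algebra $R$ by automorphisms $r\mapsto r^g$, the smash product $R\# k[G]$ is $\bigoplus_{g\in G}Rg$, with multiplication determined by $gr=r^gg$. We call an action of $G$ on a finite-dimensional Lie algebra $\cL$ \emph{connected} if the image of $G$ in $\Aut(\cL)$ has connected Zariski closure.

\begin{prop}\label{prop: structure}
A Hopf algebra $H$ as in Theorem \ref{thm: main} has the form $U(\cL)\# k[G]$, where $\cL$ is finite-dimensional and $G$ has a finitely generated nilpotent subgroup $N$, normal and of finite index, whose action on $\cL$ is connected.
\end{prop}

\begin{proof}
The Cartier-Gabriel-Kostant theorem \cite[5.6.4, 5.6.5]{Mon} says that every cocommutative Hopf algebra over $k$ is $U(\cL)\# k[G]$ for a group $G$ acting by automorphisms on a Lie algebra $\cL$. By the Poincar\'e-Birkhoff-Witt theorem, $\dim\cL$ is at most the Gelfand-Kirillov dimension of $H$. The algebra $k[G]$ is a homomorphic image of $H$, so it is noetherian. A strictly ascending chain of subgroups $K$ gives a strictly ascending chain of left ideals $\ker(k[G]\to k[G/K])$, and hence $G$ is finitely generated. It has polynomial growth because $k[G]\subseteq H$. By Gromov's theorem \cite{Gro}, it therefore has a nilpotent normal subgroup of finite index.

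Let $\Gamma$ be the closure of the image of $G$ in $\Aut(\cL)$, and let $N$ be the intersection of this nilpotent subgroup with the preimage of the identity component $\Gamma^\circ$. The closure of the image of $N$ has finite index in $\Gamma^\circ$, and so equals $\Gamma^\circ$.
\end{proof}

An extension $R\subseteq R'$ is \emph{almost normalizing} if $R'$ is generated over $R$ by elements $x_1,\ldots,x_n$ with $Rx_i+R=x_iR+R$ and $[x_i,x_j]\in R+\sum_l x_lR$. Suppose that an algebra is obtained from $k$ by finitely many extensions, each of them either almost normalizing or finitely generated as a module on both sides. Then it is noetherian and satisfies the Nullstellensatz \cite[1.6.14, 9.4.21]{MR}: its prime ideals are intersections of primitive ideals, and its simple modules have endomorphism rings algebraic over $k$. These properties give $(C)\implies(A)\implies(B)$ \cite[II.7.15]{BG}.

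\begin{prop}\label{prop: null}
Let $G$ be a finitely generated nilpotent-by-finite group acting on a finite-dimensional Lie algebra $\cL$. Then $U(\cL)\# k[G]$ is noetherian, and its prime ideals satisfy $(C)\implies(A)\implies(B)$.
\end{prop}

\begin{proof}
The extension $k\subseteq U(\cL)$ is almost normalizing. A nilpotent subgroup $N$ of finite index in $G$ is polycyclic, so we reach $U(\cL)\# k[N]$ by further almost normalizing extensions, each adjoining a pair $g,g^{-1}$. Over this subalgebra, $U(\cL)\# k[G]$ is finitely generated on both sides.
\end{proof}

\section{The implication $(B)\implies (C)$}\label{sec: BC}

We now prove that rational ideals are locally closed. We begin with a standard lemma on prime images of smash products. Groups of units act by conjugation, and $SG$ denotes $\sum_{g\in G}Sg$. We shall often use the fact that a nonzero ideal of a prime noetherian ring contains a regular element.

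\begin{lem}\label{lem: basic}
Let $A=SG$ be a prime noetherian algebra, where $S$ is a noetherian subalgebra and $G$ is a group of units of $A$ normalizing $S$.
\begin{enumerate}
\item[(i)] The algebra $S$ is semiprime, and $G$ permutes its minimal primes transitively.
\item[(ii)] The set $\Sigma$ of regular elements of $S$ is an Ore set of regular elements of $A$. Consequently $\Fract(S)\subseteq\Fract(A)$ and $\cC(S)^G\subseteq\cC(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $I$ is a $G$-stable ideal of $S$, then $IA=AI$. Since $A$ is prime, it follows that a product of nonzero $G$-stable ideals of $S$ is nonzero. Now some product of minimal primes of $S$ is zero. Replacing each factor by the intersection of its $G$-orbit, we see that one of these intersections is zero.

(ii) Let $a=\sum_i g_is_i\in A$ and $c\in\Sigma$. The elements $(g_i^{-1}cg_i)^{-1}s_i$ of $\Fract(S)$ have a common right denominator $c'\in\Sigma$, and then $ac'\in cA$. So $\Sigma$ is a right Ore set in $A$, and therefore $\{a\in A : ac=0 \text{ for some } c\in\Sigma\}$ is an ideal of $A$. This ideal contains no regular element, so it is zero. The same argument applies on the other side.
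\end{proof}

The next lemma lets us pass to a subgroup of finite index. It supplies the one consequence of Letzter's work \cite{Let} that is needed here.

\begin{lem}\label{lem: finite}
In the setting of Lemma \ref{lem: basic}, suppose that $S$ contains a subgroup of finite index in $G$ and that the rational primes of $S$ are locally closed. If $\cC(A)=k$, then the zero ideal of $A$ is locally closed.
\end{lem}

\begin{proof}
Let $P_1,\ldots,P_t$ be the minimal primes of $S$. Each element of $\cC(S)=\prod_i\cC(S/P_i)$ has a finite $G$-orbit, so it is algebraic over $\cC(S)^G=k$. Thus each $P_i$ is rational, and there is an ideal $J_i\supsetneq P_i$ contained in all primes that properly contain $P_i$. No $J_i$ lies in the minimal prime $P_1$, so $J=\bigcap_i J_i$ is nonzero. We show that every nonzero prime $I$ of $A$ contains $J$.

Take a regular element $c\in I$. Since $A$ is a noetherian left $S$-module, there is a relation $c^n+s_{n-1}c^{n-1}+\cdots+s_0=0$ with $s_j\in S$. For $n$ minimal we have $0\neq s_0\in I\cap S$. Being nonzero and $G$-stable, $I\cap S$ lies in no $P_i$, by Lemma \ref{lem: basic}(i). Hence every prime of $S$ containing $I\cap S$ contains some $P_i$ properly, and so contains $J$. Finally, $I\cap S$ is semiprime by Lemma \ref{lem: basic}(i) applied to $A/I$, and so $J\subseteq I$.
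\end{proof}

We come to the main step. Fix a connected action of a group $G$ on a finite-dimensional Lie algebra $\cL$. Put $R=U(\cL)$ and let $\Gamma$ be the closure of the image of $G$ in $\Aut(\cL)$. Then $R$ is a rational $\Gamma$-module, that is, a union of finite-dimensional algebraic representations, and $\Lie(\Gamma)\subseteq\Der(\cL)$ acts on it by derivations. For a subspace of any rational $\Gamma$-module,
\begin{equation}\label{eq: stable}
G\text{-stable}\iff \Gamma\text{-stable}\iff \Lie(\Gamma)\text{-stable}.
\end{equation}
The first equivalence holds because stabilizers are closed, and the second because $\Gamma$ is connected and $k$ has characteristic zero \cite[13.2]{Hum}.

Since $\ad\cL$ is an ideal of $\Der(\cL)$, the space $\cD=\Lie(\Gamma)+\ad\cL$ is a Lie subalgebra. Put
$$U=U(\cL\rtimes\cD)\supseteq R.$$
We make $R$ a left $U$-module by letting $\cL$ act by left multiplication and $\cD$ by derivations. Right multiplication by $x\in\cL$ is then the action of $x-\ad x\in\cL\rtimes\cD$. So by (\ref{eq: stable}), the $U$-submodules of $R$ are exactly its $G$-stable two-sided ideals. For such an ideal $Q$, put
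$$\widehat Q=\Ann_U(R/Q).$$
The map $Q\mapsto\widehat Q$ preserves inclusions. It preserves strict inclusions because $\widehat Q\cap R=Q$.

The following lemma is an instance of the principle that a prime ring satisfies the differential identities of its nonzero ideals (see Kharchenko \cite{Kha} and Lee \cite{Lee}). In our setting it has a short proof.

\begin{lem}\label{lem: faithful}
Let $Q$ be a $G$-stable prime ideal of $R$. Then every nonzero $U$-submodule $I$ of $S=R/Q$ has annihilator $\widehat Q$. In particular, $\widehat Q$ is prime.
\end{lem}

\begin{proof}
Derivations extend uniquely to $F=\Fract(S)$, so the action of $U$ extends to $F$. For $a\in F$ let $\lambda_a\colon F\to F$ be left multiplication by $a$. Fix $n$, and let $V$ be the intersection of the ideal $\Ann_U(I)$ with the $n$th term of the standard filtration of $U$. We must show that $V$ kills $S$.

Let $W$ be the set of operators on $F$ of the form $\sum_i\lambda_{a_i}v_i$, with $a_i\in F$ and $v_i\in V$. All of them kill $I$. Since $V$ is finite-dimensional, $W$ is a left $F$-module of finite length. Since $[V,\cL]\subseteq V$, we have $W\lambda_s\subseteq W$ for $s$ in the image of $\cL$, and hence for all $s\in S$. Choose a regular element $c$ of $S$ in the ideal $I$. As $\lambda_c$ is bijective, the $F$-linear endomorphism $w\mapsto w\lambda_c$ of $W$ is injective, and therefore surjective. Thus
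$$W(S)=W(cS)\subseteq W(I)=0.$$

For the last assertion, let $\mathfrak a,\mathfrak b$ be ideals of $U$ with $\mathfrak{ab}S=0$ and $\mathfrak bS\neq0$. Then $\mathfrak a\subseteq\Ann_U(\mathfrak bS)=\widehat Q$.
\end{proof}

We can now prove the equivariant statement that is obtained in \cite{BL} from \cite{Lor2, Lor3}. The construction of the map $\varphi$ below is modelled on the classical embedding of the extended centroid of a primitive ring in the endomorphism ring of a faithful simple module \cite[II.7.13]{BG}. When $G$ is trivial, the algebra $E$ below is the multiplication algebra of $S$, whose extended centroid was studied by Cabrera and Mohammed \cite{CM}.

\begin{prop}\label{prop: equivariant}
Let $Q$ be a $G$-stable prime ideal of $R$ with $\cC(R/Q)^G=k$. Then $\widehat Q$ is rational, and some element of $R\setminus Q$ lies in every $G$-stable prime ideal properly containing $Q$.
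\end{prop}

\begin{proof}
Put $S=R/Q$ and $E=U/\widehat Q$, and let $z\in\cC(E)$. Then $\mathfrak a=\{e\in E: ze\in E\}$ is a nonzero ideal of $E$, so $I=\mathfrak aS$ is a nonzero submodule of $S$. Define
$$\varphi\colon I\to S,\qquad \sum_i e_is_i\longmapsto\sum_i(ze_i)s_i\qquad(e_i\in\mathfrak a,\ s_i\in S).$$
To see that this is well defined, suppose that $\sum e_is_i=0$ and put $t=\sum(ze_i)s_i$. For $e\in\mathfrak a$ we have $et=(ze)\sum e_is_i=0$. So $\mathfrak a$ kills $Et$, and $t=0$ by Lemma \ref{lem: faithful}.

The map $\varphi$ is $E$-linear. It is therefore an $S$-bimodule map, and it commutes with $G$ by (\ref{eq: stable}) applied to its graph in $S\oplus S$. Choose a regular element $c\in I$ and put $q=\varphi(c)c^{-1}\in\Fract(S)$. For $a\in I$ we have $\varphi(a)c=a\varphi(c)$, so $\varphi(a)=aq$. For $s\in S$ and $g\in G$ it follows that
$$csq=\varphi(cs)=\varphi(c)s=cqs,\qquad c^gq=\varphi(c^g)=\varphi(c)^g=c^gq^g.$$
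Hence $q\in\cC(S)^G=k$. For $e\in\mathfrak a$, the elements $ze$ and $qe$ of $E$ now act on $S$ in the same way, so $(z-q)\mathfrak a=0$ and $z=q$. This proves that $\widehat Q$ is rational.

By Theorem \ref{thm: DM} for $\cL\rtimes\cD$, some $u\in U\setminus\widehat Q$ lies in every prime of $U$ properly containing $\widehat Q$. Choose $r\in R$ with $u\cdot r\notin Q$. If $Q'\supsetneq Q$ is a $G$-stable prime, then $\widehat{Q'}\supsetneq\widehat Q$ is prime by Lemma \ref{lem: faithful}. So $u\in\widehat{Q'}$, and $u\cdot r\in Q'$.
\end{proof}

It remains to see that the primes above a rational ideal are detected in $R$. This is where nilpotence enters. The argument is of a type familiar from group algebras of nilpotent groups \cite{Zal}, and we adapt it from \cite[Proposition 3.3]{BL}.

\begin{prop}\label{prop: meet}
In the setting of Lemma \ref{lem: basic}, suppose that $S$ is prime, $G$ is nilpotent and $\cC(A)=k$. Then every nonzero ideal of $A$ has nonzero intersection with $S$.
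\end{prop}

\begin{proof}
Let $1=G_0\subseteq\cdots\subseteq G_m=G$ be a central series, and consider the subalgebras $B_i=\Fract(S)G_i$ of $\Fract(A)$. We show by induction that the only nonzero $G$-stable ideal of $B_i$ is $B_i$ itself. This is clear for the simple ring $B_0$.

Let $i>0$, put $B=B_{i-1}$, and let $I$ be a nonzero $G$-stable ideal of $B_i$. Choose a finite set $X\subseteq G_i$ of least size with $I\cap\sum_{x\in X}Bx\neq0$. After multiplying on the right by an element of $G_i$, we may assume that $1\in X$. Put $M=\sum_{x\in X\setminus\{1\}}Bx$, so that
$$I\cap M=0,\qquad I\cap(B+M)\neq0.$$
For $x\in G_i$ and $g\in G$ we have $Bx=xB$ and $x^g\in G_{i-1}x$. Hence $M$ is a $G$-stable $B$-bimodule, and $B\cap(I+M)$ is a $G$-stable ideal of $B$. The display shows that this ideal is nonzero and that $1\notin M$. By induction the ideal contains $1$, so there is $y\in I$ with $y-1\in M$, and $y\neq0$. For $g\in G$ and $s\in S$, both $y^g-y$ and $sy-ys$ lie in $I\cap M=0$. Thus $y\in\cC(A)=k$, and $I=B_i$.

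Now $B_m=A\Sigma^{-1}$ is an Ore localization of the noetherian ring $A$. If $J$ is a nonzero ideal of $A$, then $J\Sigma^{-1}$ is therefore a two-sided ideal of $B_m$ \cite[2.1.16]{MR}. It is $G$-stable since $G\subseteq B_m$. So it contains $1$, and $J$ meets $\Sigma$.
\end{proof}

\begin{cor}\label{cor: connected}
Let $G$ be a finitely generated nilpotent group with a connected action on a finite-dimensional Lie algebra $\cL$. Then every rational prime of $U(\cL)\# k[G]$ is locally closed.
\end{cor}

\begin{proof}
Put $R=U(\cL)$. We first note that $P\cap R$ is a $G$-stable prime for every prime $P$ of $R\# k[G]$. Indeed, by Lemma \ref{lem: basic}(i) it is the intersection of a finite $G$-orbit of primes. The stabilizer of one of these has finite index in $G$, so its image is dense in the connected group $\Gamma$. By (\ref{eq: stable}) applied to this stabilizer, the orbit has only one member.

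Now let $P$ be rational and put $Q=P\cap R$. Lemma \ref{lem: basic}(ii) gives $\cC(R/Q)^G=k$. If $P'\supsetneq P$ is prime, then $P'\cap R\supsetneq Q$ by Proposition \ref{prop: meet}. Hence the element of $R\setminus Q$ provided by Proposition \ref{prop: equivariant} lies in every such $P'$, but not in $P$.
\end{proof}

The theorem of Bell and Leung follows at once.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Write the Hopf algebra as $H=U(\cL)\# k[G]$ and choose $N$ as in Proposition \ref{prop: structure}. By Proposition \ref{prop: null}, we need only show that a rational prime $P$ of $H$ is locally closed. Let $S$ be the image of $U(\cL)\# k[N]$ in $A=H/P$. It is noetherian and is normalized by the image of $G$, and its rational primes are locally closed by Corollary \ref{cor: connected}. Lemma \ref{lem: finite} now shows that $P$ is locally closed.
\end{proof}

\end{document}
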